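# Enveloping algebras from varieties of modules: a proof by one product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Xiao and Xu realized the integral enveloping algebra of the Lie ring of constructible functions on indecomposable modules as an explicit ring of constructible functions. We give a short proof of their theorem. A single torus localization expresses any Hall product of functions supported on indecomposables as a sum of permanents, one for each set partition. The Lie bracket, the integral image, injectivity and the closure of Krull–Schmidt functions under multiplication all follow from this identity.

## 1. Introduction

### 1.1. The theorem

Let $\Lambda=\mathbb CQ/J$, where $Q$ is a finite quiver and $J$ is any ideal. Every finite-dimensional $\mathbb C$-algebra is Morita equivalent to such an algebra, and the objects in [DXX] are defined through such a presentation. We do not need $\Lambda$ to be finite-dimensional, but all modules are finite-dimensional.

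For a dimension vector $d$, let $E_d$ be the affine variety of $\Lambda$-module structures on the graded space $\mathbb C^d$. The group $G_d=\prod_i GL(d_i,\mathbb C)$ acts on it by base change. A *family* is a $G_d$-stable constructible subset of some $E_d$, regarded as a set of isomorphism classes. A family is *indecomposable* if all its members are. For families $P$ and $P'$, we write $P\oplus P'$ for the family of modules isomorphic to $M\oplus M'$ with $M\in P$ and $M'\in P'$.

Let $H$ be the $\mathbb Z$-span of the indicator functions $1_P$ of all families. It is a ring under the Hall product
$$
(f*g)(M)=\int_{N\subseteq M} f(N)\,g(M/N),
$$
where the integral is taken with respect to Euler characteristic over the variety of submodules of $M$. The unit is the indicator $1_0$ of the zero module. Section 2 reviews these standard facts.

A *disjoint system* is a tuple $\mathcal O=(O_1,\dots,O_k)$ of nonempty, pairwise disjoint, indecomposable families. For $\lambda\in\mathbb N^k$ put
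$$
\lambda\mathcal O=O_1^{\oplus\lambda_1}\oplus\dots\oplus O_k^{\oplus\lambda_k},\qquad
|\lambda|=\sum_a\lambda_a,\qquad \lambda!=\prod_a\lambda_a!.
$$
Following [DXX], define three subgroups of $H$.

* $L$ is spanned by the indicators of indecomposable families. It consists of the functions in $H$ supported on indecomposable modules.
* $R$ is spanned by the functions $1_{P_1\oplus\dots\oplus P_n}$, where $n\ge0$ and the $P_i$ are arbitrary indecomposable families. The "stratified Krull–Schmidt" sets of [DXX] are finite disjoint unions of such direct sums, so they give the same span.
* $R'$ is the subring generated by the functions $\lambda!\,1_{\lambda\mathcal O}$, for all disjoint systems $\mathcal O$ and all $\lambda$.

**Theorem 1.**

(a) $L$ is a Lie ring under $[f,g]=f*g-g*f$.

(b) Let $U$ be the universal enveloping algebra of $L$ over $\mathbb Z$. The canonical homomorphism $\varphi:U\to H$ is injective and has image $R'$. Moreover, the functions $\lambda!\,1_{\lambda\mathcal O}$ span $R'$ additively.

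(c) We have
$$R=\{h\in H: mh\in R'\text{ for some integer }m\ge1\}.$$
Consequently $R$ is a subring of $H$, and $\varphi$ induces an algebra isomorphism $U\otimes\mathbb Q\cong R\otimes\mathbb Q$.

This contains the main result of [DXX], Theorem 4.2, in its integral form. It also contains Theorems 3.9 and 3.10 and Lemma 4.1 of that paper, which the statement of Theorem 4.2 presupposes. We use the numbering of the arXiv version.

### 1.2. Previous work

Ringel [Rin] obtained enveloping algebras by evaluating Hall polynomials at $1$. Riedtmann [Rie] proved the Euler characteristic version over $\mathbb Z$ for representation-finite algebras, using a $\mathbb C^*$-action and a leading-term argument.

Joyce [J2, §4] worked over $\mathbb Q$ on moduli stacks. He proved the analogue of (a) and the injectivity of $\varphi$. Under a finiteness hypothesis, he also identified the finitely supported functions with an enveloping algebra.

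Ding, Xiao and Xu [DXX] treated all finite-dimensional algebras over $\mathbb Z$. Bai and Xu [BX] extended their method, over $\mathbb Q$, to exact categories, a generality we do not consider here.

There is also a Hopf-algebraic approach. Bridgeland and Toledano Laredo [BT] show that the complex algebra generated by the functions $1_{E_d}$ is a cocommutative bialgebra and is the enveloping algebra of its primitive elements. For related results on motivic Hall algebras, see [BR] and [FX].

### 1.3. What is new

The contribution of this note is the proof. It rests on a formula for the whole of a Hall product, where [DXX] computes the leading term and controls the remainder separately.

For $g_1,\dots,g_r\in L$, define a function $\langle g_1,\dots,g_r\rangle$ on isomorphism classes. If $M_1,\dots,M_r$ are indecomposable, its value on their direct sum is the permanent
$$
\langle g_1,\dots,g_r\rangle(M_1\oplus\dots\oplus M_r)=\sum_{\sigma\in S_r}\ \prod_{j=1}^r g_{\sigma(j)}(M_j).
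$$
Its value is $0$ on modules with any other number of indecomposable summands. It is well defined by the Krull–Schmidt theorem, and it is symmetric and multilinear in the $g_i$. In particular, $\langle\,\rangle=1_0$ and $\langle g\rangle=g$.

For $h\in H$, let $\pi h\in L$ be the function equal to $h$ on indecomposable modules and to $0$ elsewhere. Given $f_1,\dots,f_n\in L$ and a subset $B=\{i_1<\dots<i_s\}$ of $[n]=\{1,\dots,n\}$, write
$$f_B=f_{i_1}*\dots*f_{i_s},\qquad f_\varnothing=1_0.$$

**Theorem 2 (product formula).** For $f_1,\dots,f_n\in L$,
$$
f_1*\dots*f_n=\sum_{\{B_1,\dots,B_r\}}\big\langle \pi f_{B_1},\dots,\pi f_{B_r}\big\rangle, \tag{1}
$$
where the sum runs over all partitions of $[n]$ into nonempty blocks.

We deduce (b) from (1) without first knowing that $R$ is a ring. Its closure under multiplication then becomes a formal consequence. The table compares the two proofs.

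| Task | In [DXX] | Here |
|---|---|---|
| Vanishing and leading terms | Lemmas 3.3 and 3.4, Proposition 3.6 and Corollary 3.7, using Rosenlicht quotients, Euler characteristics of orbit spaces and [Rie, Lemma 2.2] | The partition into singletons in (1) |
| Lower terms lie in $R'$ | Divisibility by factorials, referred to [Rie, Lemma 2.2] | The other partitions in (1) |
| $R$ is a ring | Proposition 3.8, a further fixed-point analysis and stratification | Clearing denominators |
| Injectivity | Lemma 4.1, invoking the Poincaré–Birkhoff–Witt theorem | Evaluation at one module for each coefficient |

A proof through the Milnor–Moore theorem would first have to show that $R\otimes\mathbb Q$ is a bialgebra, and would then give only the rational statement. Our proof needs neither a coproduct nor a structure theorem for enveloping or Hopf algebras. Its external inputs are the Krull–Schmidt theorem, Chevalley's theorem on constructible images, and Fubini's theorem for Euler characteristics. All three are already needed to set up the objects in the statement.

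The ideas of scaling direct summands and of comparing leading terms come from [Rie], and are also used in [J2] and [DXX]. The shape of (1) is familiar from the moment–cumulant relation and from cofree cocommutative Hopf algebras, where the product is determined by its projection to the primitives [LR, §4]. I have not found (1), or this derivation of Theorem 1, in the Hall algebra literature.

## 2. Standard preliminaries

Nothing in this section is new. We include proofs so that no result about Hall algebras has to be quoted.

### 2.1. Euler integration

Let $\chi$ denote the compactly supported Euler characteristic, extended additively to constructible subsets of complex varieties. For a constructible function $h:X\to\mathbb Z$, put $\int_Xh=\sum_m m\,\chi(h^{-1}(m))$. This is linear in $h$. We use the following theorem ([Mac]; see also [Dim, §4.1] and [J1, §3]).

**Fubini's theorem.** If $p:X\to Y$ is a morphism of complex varieties and $h$ is a constructible function on $X$, then $y\mapsto\int_{p^{-1}(y)}h$ is a constructible function on $Y$, and its integral is $\int_Xh$.

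It implies the usual localization principle (cf. [BB]).

**Lemma 3.** Let a torus $T$ act linearly on a finite-dimensional space $V$. Let $X\subseteq\mathbb P(V)$ be locally closed and $T$-stable, and let $h$ be a $T$-invariant constructible function on $X$. Then $\int_Xh=\int_{X^T}h$.

*Proof.* Extend $h$ by zero to $\mathbb P(V)$. Choose a basis of weight vectors, and stratify $\mathbb P(V)$ by the set of nonzero coordinates. Each stratum is a torus $S$, on which $T$ acts by translations through a subtorus $S'\subseteq S$. If $S'$ is trivial, then $S$ is fixed pointwise. Otherwise $S$ has no fixed points, and $h$ is constant on the fibres of $S\to S/S'$. These fibres have Euler characteristic $\chi(S')=0$, so $\int_Sh=0$. ∎

### 2.2. Direct sums

For families $P\subseteq E_d$ and $P'\subseteq E_{d'}$, the set $P\oplus P'$ is the image of $G_{d+d'}\times P\times P'$ under the morphism $(g,x,x')\mapsto g\cdot(x\oplus x')$. By Chevalley's theorem it is a family.

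For $d\ne0$, the indecomposable locus of $E_d$ is the complement of the finitely many families $E_e\oplus E_{d-e}$ with $0\ne e\ne d$. It is therefore constructible, so $\pi$ does map $H$ to $L$.

### 2.3. Iterated products

Let $\mathrm{Fl}_n(M)$ be the variety of chains of submodules
$$0=F_0\subseteq F_1\subseteq\dots\subseteq F_n=M,$$
with repetitions allowed. It is a finite disjoint union of closed subvarieties of products of Grassmannians. Note that $\mathrm{Fl}_0(M)$ is a point if $M=0$ and is empty otherwise.

**Lemma 4.** $H$ is an associative ring with unit $1_0$, and for $f_1,\dots,f_n\in H$,
$$
(f_1*\dots*f_n)(M)=\int_{F\in \mathrm{Fl}_n(M)}\ \prod_{i=1}^n f_i(F_i/F_{i-1}). \tag{2}
$$

*Proof.* Consider the variety of pairs $(x,F)$, where $x\in E_d$ and $F$ is an $x$-stable $n$-step flag of graded subspaces of $\mathbb C^d$. Zariski-locally, one can choose a homogeneous basis adapted to $F$ that depends regularly on $F$. The diagonal blocks of $x$ in this basis define morphisms to module varieties, and they represent the modules $F_i/F_{i-1}$. Hence the integrand is constructible in $(x,F)$.

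By Fubini, the right side of (2) is constructible on each $E_d$. It is invariant under isomorphism and vanishes for all but finitely many $d$. It therefore defines an element $I(f_1,\dots,f_n)\in H$, and we have $I(f)=f$ and $I(f,g)=f*g$.

For $0<k<n$, the fibre of $F\mapsto F_k$ over a submodule $N$ is $\mathrm{Fl}_k(N)\times\mathrm{Fl}_{n-k}(M/N)$. Fubini gives
$$I(f_1,\dots,f_n)=I(f_1,\dots,f_k)*I(f_{k+1},\dots,f_n).$$
The case $n=3$ proves associativity, and induction proves (2). It is immediate from the definition of $*$ that $1_0$ is a unit. ∎

## 3. Proof of the product formula

Let $f_1,\dots,f_n\in L$, and let $M=M_1\oplus\dots\oplus M_r$ be any direct sum decomposition. We first show that
$$
(f_1*\dots*f_n)(M)=\sum_{c:[n]\to[r]}\ \prod_{j=1}^r f_{c^{-1}(j)}(M_j). \tag{3}
$$

The torus $T=(\mathbb C^*)^r$ acts on $M$ by scaling the summands. It acts by module automorphisms, so it preserves the integrand of (2). Applying Lemma 3 through the Plücker and Segre embeddings, we may integrate over the fixed flags only. A submodule is $T$-stable exactly when it is the direct sum of its intersections with the weight spaces $M_j$. Thus
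$$
\mathrm{Fl}_n(M)^T=\prod_{j=1}^r\mathrm{Fl}_n(M_j),\qquad
F_i/F_{i-1}\cong\bigoplus_{j=1}^r F^j_i/F^j_{i-1},
$$
where $F_i^j=F_i\cap M_j$.

For a map $c:[n]\to[r]$, let $Y_c$ be the closed set of fixed flags satisfying $F^j_i=F^j_{i-1}$ whenever $j\ne c(i)$. Wherever the integrand is nonzero, each $F_i/F_{i-1}$ is indecomposable, so exactly one of its summands $F^j_i/F^j_{i-1}$ is nonzero. Every fixed flag with nonzero integrand therefore lies in exactly one $Y_c$.

Deleting the forced repetitions identifies $Y_c$ with $\prod_j\mathrm{Fl}_{|c^{-1}(j)|}(M_j)$. On $Y_c$ the integrand factors as
$$\prod_{j=1}^r\ \prod_{i\in c^{-1}(j)}f_i(F^j_i/F^j_{i-1}).$$
By Fubini and (2), its integral over $Y_c$ is $\prod_jf_{c^{-1}(j)}(M_j)$. This proves (3).

Now take the $M_j$ to be indecomposable. Since $f_\varnothing(M_j)=0$, only surjective maps $c$ contribute to (3). A surjection $[n]\to[r]$ is the same as a partition $\{B_1,\dots,B_r\}$ of $[n]$ together with a bijection between its blocks and $[r]$. For a fixed partition, the sum over these bijections is by definition $\langle\pi f_{B_1},\dots,\pi f_{B_r}\rangle(M)$. Partitions with any other number of blocks contribute $0$ to the right side of (1) at $M$. Hence the two sides of (1) agree at every module. ∎

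## 4. Proof of Theorem 1

### 4.1. Three observations

Let $\mathcal O$ be a disjoint system. By the Krull–Schmidt theorem, $\lambda\mathcal O$ consists of the modules that have exactly $\lambda_a$ indecomposable summands in $O_a$ for each $a$, and no others. This gives the first two observations.

**(A)** The sets $\lambda\mathcal O$, for $\lambda\in\mathbb N^k$, are nonempty and pairwise disjoint. Hence each coefficient of a finite sum $\sum_\lambda a_\lambda1_{\lambda\mathcal O}$ is a value of that function.

**(B)** If the list $g_1,\dots,g_n$ consists of $\lambda_a$ copies of $1_{O_a}$ for each $a$, then
$$\langle g_1,\dots,g_n\rangle=\lambda!\,1_{\lambda\mathcal O}.$$
Indeed, on a member of $\lambda\mathcal O$ the permanent has $\lambda!$ terms equal to $1$ and all other terms equal to $0$. On every other module the function vanishes.

**(C)** Any finitely many elements of $L$ are integer combinations of the $1_{O_a}$ for a single disjoint system $\mathcal O$. Any finitely many elements of $R$ are integer combinations of the $1_{\lambda\mathcal O}$ for a single disjoint system $\mathcal O$.

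To prove (C), cut the finitely many indecomposable families involved into disjoint nonempty pieces $O_a$, using intersections and differences. This gives the first claim. Since $\oplus$ distributes over unions, each set $P_1\oplus\dots\oplus P_n$ involved is then a finite union of sets $\lambda\mathcal O$. Distinct sets $\lambda\mathcal O$ are disjoint by (A), which gives the second claim.

Let $D_n$ be the $\mathbb Z$-span of the functions $\langle g_1,\dots,g_r\rangle$ with $r\le n$ and $g_i\in L$. Put $D_{-1}=0$ and $D=\bigcup_nD_n$. By multilinearity, (B) and (C), the group $D$ is the span of all the functions $\lambda!\,1_{\lambda\mathcal O}$. The partition into singletons is the only partition of $[n]$ with $n$ blocks, so (1) gives
$$
f_1*\dots*f_n\equiv\langle f_1,\dots,f_n\rangle\pmod{D_{n-1}}\qquad(f_i\in L). \tag{4}
$$

### 4.2. The bracket

For $n=2$, formula (1) reads $f*g=\langle f,g\rangle+\pi(f*g)$. The first term is symmetric in $f$ and $g$, so
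$$[f,g]=\pi(f*g)-\pi(g*f)\in L.$$
This proves (a).

### 4.3. The image

Let $U_n\subseteq U$ be the span of the products of at most $n$ elements of $L$, with $U_{-1}=0$. If $\varphi(U_{n-1})=D_{n-1}$, then (4) gives $\varphi(U_n)=D_n$. By induction this equality holds for all $n$, so $\varphi(U)=D$. In particular $D$ is a ring. It is spanned by the ring generators of $R'$, so $D=R'$.

### 4.4. Injectivity

Suppose that $u\in U_n$ and $\varphi(u)=0$, where $n\ge0$. By the defining relations of $U$, a product of $n$ elements of $L$ is independent of the order of its factors modulo $U_{n-1}$. By (C), there are a disjoint system $\mathcal O$ and integers $a_\lambda$ such that, in $U$,
$$
u\equiv\sum_{|\lambda|=n}a_\lambda\,(1_{O_1})^{\lambda_1}\cdots(1_{O_k})^{\lambda_k}\pmod{U_{n-1}}.
$$
Applying $\varphi$ and using (4) and (B), we obtain
$$\sum_{|\lambda|=n}a_\lambda\,\lambda!\,1_{\lambda\mathcal O}\in D_{n-1}.$$
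Every function in $D_{n-1}$ vanishes on modules with $n$ indecomposable summands. Evaluating at a member of $\lambda\mathcal O$ therefore gives $a_\lambda=0$. Thus $u\in U_{n-1}$, and repeating the argument gives $u=0$. This completes the proof of (b).

### 4.5. The ring $R$

If $h\in R$, then (C) shows that $N!\,h\in R'$ for all large $N$.

Conversely, suppose that $h\in H$ and $mh\in R'$ for some $m\ge1$. Since $R'=D\subseteq R$, we can use (C) to write $mh=\sum_\lambda a_\lambda1_{\lambda\mathcal O}$. By (A), each $a_\lambda$ is a value of $mh$, so it is divisible by $m$. Hence $h\in R$. This proves the description of $R$ in (c).

If $mh$ and $m'h'$ lie in $R'$, then so does their product $mm'(h*h')$. Thus $R$ is a subring of $H$. Finally, $R/R'$ is a torsion group, so
$$U\otimes\mathbb Q\cong R'\otimes\mathbb Q=R\otimes\mathbb Q.$$
This completes the proof of Theorem 1. ∎

## 5. Complements

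Nothing in this section is used above.

### 5.1. The coproduct

Formula (3) also gives the comultiplication theorem of [DXX, §6]. By (A) and (C), the natural map from $R\otimes R$ to functions on pairs of modules is injective. Also $R'\otimes R'$ embeds in $R\otimes R$, because torsion-free abelian groups are flat.

**Corollary 5.** The rule $(\Delta h)(X,Y)=h(X\oplus Y)$ defines ring homomorphisms $R\to R\otimes R$ and $R'\to R'\otimes R'$. Under $\varphi$, the second corresponds to the standard coproduct $\Delta_U$ of $U$.

*Proof.* The Krull–Schmidt theorem gives
$$\Delta1_{\lambda\mathcal O}=\sum_{\mu+\nu=\lambda}1_{\mu\mathcal O}\otimes1_{\nu\mathcal O},$$
so $\Delta(R)\subseteq R\otimes R$. Formula (3) with $r=2$ says that
$$\Delta(f_1*\dots*f_n)=\sum_{B\subseteq[n]}f_B\otimes f_{[n]\setminus B}\qquad(f_i\in L).$$
This is the identity $\Delta\varphi=(\varphi\otimes\varphi)\Delta_U$, which proves the claims about $R'$. Multiplicativity on $R$ follows because $R/R'$ is torsion and $R\otimes R$ is torsion-free. ∎

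In [DXX], the coproduct of $1_P$ at $(X,Y)$ is the Euler characteristic of the set of classes in $\mathrm{Ext}^1(X,Y)$ whose middle term lies in $P$. Scaling by $\mathbb C^*$ preserves this set, and only the zero class can be fixed. By Lemma 3, applied in the projective completion of $\mathrm{Ext}^1(X,Y)$, its Euler characteristic is $1_P(X\oplus Y)$. So the two coproducts agree.

For $n=r=2$ and arbitrary $f,g\in H$, the localization step of Section 3 reads
$$(f*g)(X\oplus Y)=\int_{X'\subseteq X,\ Y'\subseteq Y}f(X'\oplus Y')\,g(X/X'\oplus Y/Y').$$
This is the degenerate Green formula [DXX, Theorem 5.7], written as an integral over submodules instead of over isomorphism classes. It is proved there by the same localization.

### 5.2. Two examples

Let $\Lambda=\mathbb C[x]/(x^3)$, let $J_i=\mathbb C[x]/(x^i)$, and let $f=1_{J_1}$. Each $J_i$ has a unique composition series, so $\pi(f^{*i})=1_{J_i}$ for $1\le i\le3$. The five partitions of $[3]$ give
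$$f*f*f=6\cdot1_{J_1^{\oplus3}}+3\cdot1_{J_1\oplus J_2}+1_{J_3}.$$
The coefficients are the Euler characteristics of the three Springer fibres for $GL_3$: the full flag variety, two projective lines meeting in a point, and a point.

In general $R\ne H$, so the closure statement in Theorem 1(c) is not automatic. For $t\in\mathbb C$, let $X_t$ be the Kronecker module of dimension vector $(1,1)$ whose arrows act by $1$ and $t$. These modules are indecomposable and pairwise non-isomorphic. By (C) and the pigeonhole principle, for each $h\in R$ there are $s\ne t$ with $h(X_s\oplus X_t)=h(X_t\oplus X_t)$. Hence the indicator of the family $\{X_t\oplus X_t:t\in\mathbb C\}$ lies in $H$ but not in $R$.
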